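\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof for the $2$-d matching problem]
{A short proof of the finer estimates on the $2$-dimensional matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ambrosio and Glaudo on the expected quadratic cost of the
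random matching problem on a closed surface or on the square, error term included. One argument
covers the semi-discrete and the bipartite problem. It uses no pointwise estimate on the derivatives
of the heat kernel and constructs no transport map.

The main tool is an elementary proof that, between densities uniformly close to $1$, the Wasserstein
distance is almost equal to the $H^{-1}$ distance, whatever the sign of the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two families of $n$ points can be paired in $n!$ ways, and the bipartite matching problem looks for
the cheapest one. We are concerned with the case of random points and quadratic cost.

\begin{problem}[Random Matching]
Let $(X_i)$ and $(Y_i)$ be independent points with common law $\m$ in a metric space $(M,d)$.
Describe, as $n\to\infty$, the \emph{bipartite} cost
\[
  \E\Big[\min_{\sigma\in S_n}\frac1n\sum_{i=1}^n d^2(X_i,Y_{\sigma(i)})\Big]
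  =\E\Big[W_2^2\Big(\frac1n\sum_{i=1}^n\delta_{X_i},\frac1n\sum_{i=1}^n\delta_{Y_i}\Big)\Big],
\]
and the \emph{semi-discrete} cost, in which the second empirical measure is replaced by $\m$.
\end{problem}

\subsubsection*{Dimension $\ne2$}
For uniform points in the unit cube, these costs have order $n^{-1}$ in dimension $1$ and
$n^{-2/k}$ in dimension $k\ge3$; see \cite{BL,Ledoux}.

\subsubsection*{Dimension $=2$}
Here the order is $\log(n)/n$, by the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The leading
coefficient was predicted in \cite{CLPS} by linearizing the Monge--Amp\`ere equation. Ambrosio, Stra
and Trevisan \cite{AST} confirmed the prediction for the semi-discrete problem on closed surfaces
and on the square, and for the bipartite problem on the torus and on the square. Ambrosio and Glaudo
\cite{AG} then settled the bipartite problem on all closed surfaces and sharpened the error term of
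the semi-discrete one.

\subsubsection*{Later developments}
General domains and densities are treated in \cite{AGT}, and other exponents in \cite{AGGT}. For the
semi-discrete problem on the torus, Goldman, Huesmann and Otto \cite{GHO} lower the error to
$O(\log\log(n)/n)$ by combining the estimates of \cite{AG} with a large-scale regularity theory. A
recent preprint of Xu \cite{Xu} identifies the term of order $1/n$ on surfaces, through a series of
reductions and a subdivision argument.

\medskip
Our purpose is to reach the two main theorems of \cite{AG} by a much shorter route. In both
statements $M$ is either a closed connected Riemannian surface of area $1$ or the square $[0,1]^2$,
$\m$ is the area measure, and the points $X_i,Y_i$ are independent with law $\m$.

\begin{theorem}[Bipartite matching]\label{thm:bip}
There is a constant $C=C(M)$ such that, for all $n\ge3$,
\[
  \bigg|\E\Big[W_2^2\Big(\frac1n\sum_{i=1}^n\delta_{X_i},\frac1n\sum_{i=1}^n\delta_{Y_i}\Big)\Big]
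  -\frac{\log(n)}{2\pi n}\bigg|\le C\,\frac{\sqrt{\log(n)\log\log(n)}}{n}.
\]
In particular the bipartite cost, multiplied by $n/\log(n)$, converges to $\frac1{2\pi}$.
\end{theorem}

\begin{theorem}[Semi-discrete matching]\label{thm:semi}
There is a constant $C=C(M)$ such that, for all $n\ge3$,
\[
  \bigg|\E\Big[W_2^2\Big(\frac1n\sum_{i=1}^n\delta_{X_i},\m\Big)\Big]
  -\frac{\log(n)}{4\pi n}\bigg|\le C\,\frac{\sqrt{\log(n)\log\log(n)}}{n}.
\]
\end{theorem}

Here is an outline of the proof. Call $\mu^n,\nu^n$ the two measures to be matched, and let $u,v$ be
their densities after running the heat flow for a time $t=\log^3(n)/n$.
\begin{enumerate}
\item With overwhelming probability $u$ and $v$ are uniformly close to $1$, and the mean of
  $\norm{u-v}_{H^{-1}}^2$ is read off the heat trace (Section~\ref{sec:prob}).
\item For \emph{any} two smooth densities within $\eps$ of $1$, the Wasserstein distance equals the
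  $H^{-1}$ distance up to a factor $1+O(\eps)$ (Section~\ref{sec:transport}).
\item The heat flow moves $\mu^n$ and $\nu^n$ by $O(\sqrt{\log\log(n)/n})$, and the triangle
  inequality concludes (Section~\ref{sec:matching}).
\end{enumerate}

The outline goes back to \cite{AST}, and (3) is the refined contractivity of \cite{AG}, which we
prove again. The main gain is in the lower bound of (2). Let $-\Delta f=u-v$. In \cite{AG} one shows
that $\exp(\nabla f)$ is an optimal map and that it is close to the Dacorogna--Moser flow. This calls
for a uniform bound on the Hessian of the random function $f$, hence for estimates on three
derivatives of the heat kernel, and then for an optimality criterion and a stability theorem for
flows. None of these appears below. As in \cite{AST}, we insert $f$ in the Kantorovich dual problem
and follow its Hopf--Lax evolution $Q_sf$. Where \cite{AST} passes to a viscous equation and applies
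Bochner's inequality, we integrate by parts once:
\[
  \int\abs{\nabla Q_sf}^2-\int\abs{\nabla f}^2=\int(f-Q_sf)\,(\Delta Q_sf+\Delta f).
\]
The first factor on the right is \emph{nonnegative}, so an upper bound on the Laplacians is all that
is needed, and it follows in three lines from the contraction property of the heat flow. We also do
without the Riesz transform and fourth moment estimates of \cite{AST}, and in (1) Jensen's inequality
replaces the covering arguments of \cite{AST,AG}.

Two further ingredients have earlier sources. The upper bound in (2) is due to Peyre \cite{Peyre};
see also \cite{AST,Ledoux,AG}. The idea of propagating Laplacian bounds along the Hopf--Lax semigroup
by means of the heat flow is found in Mondino and Semola \cite[Section~4]{MoSe}, and rests on the
commutation property of \cite{Kuwada,BGL}. We give the proofs of both, so that the only results
quoted in the argument are the classical Theorems~\ref{thm:heat} and~\ref{thm:HL}.

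\section{Setting and Notation}
We write $a\lesssim b$, or $a=O(b)$, when $\abs a\le Cb$ with $C$ depending only on $M$. Integrals
and $L^p$ norms refer to $\m$ unless another measure is displayed.

\subsection{Ambient manifold}
The space $M$ is as in the introduction. On the square, $\Delta$ is the Neumann Laplacian, and a
function is called \emph{smooth} if it extends to a smooth function on $\R^2$ that is even and
$2$-periodic in each variable. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of
$-\Delta$, with a real orthonormal basis of eigenfunctions $e_0=1,e_1,e_2,\dots$ If $h$ is smooth
with zero mean, the equation $-\Delta f=h$ has a smooth solution, unique up to constants, and we set
\begin{equation}\label{eq:Hminus}
  \norm{h}_{-1}^2:=\int\abs{\nabla f}^2=\int fh=\sum_{k\ge1}\frac1{\lambda_k}\Big(\int he_k\Big)^2 .
\end{equation}

\subsection{Heat flow}
Let $P_t=e^{t\Delta}$ and let $p_t(x,y)=\sum_ke^{-\lambda_kt}e_k(x)e_k(y)\ge0$ be its kernel. For a
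probability measure $\mu$, we denote by $P_t^*\mu$ the probability measure with smooth density
$\int p_t(x,\cdot)\de\mu(x)$.

\begin{theorem}[Classical heat flow estimates]\label{thm:heat}
There are constants $A\ge1$ and $K\ge0$ such that, for all $0<t\le1$, all $x,y\in M$ and every
probability measure $\mu$,
\begin{gather}
  p_t(x,y)\le A/t,\qquad W_2^2(\mu,P_t^*\mu)\le At,\label{eq:size}\\
  W_2(P_t^*\delta_x,P_t^*\delta_y)\le e^{Kt}d(x,y),\label{eq:contraction}\\
  \sum_{k\ge0}e^{-\lambda_kt}=\frac1{4\pi t}+O(t^{-1/2}).\label{eq:trace}
\end{gather}
\end{theorem}
\begin{proof}
On a closed surface, the Gaussian bound $p_t(x,y)\lesssim t^{-1}e^{-d^2(x,y)/(Ct)}$ of \cite{CLY}
gives \eqref{eq:size}, using the plan $p_t(x,y)\de\mu(x)\de\m(y)$ for the second inequality. Estimate
\eqref{eq:contraction} holds as soon as $\mathrm{Ric}\ge-K$, see \cite{RS}, and \eqref{eq:trace} is
in \cite{McKS}. For the square see Appendix~\ref{app:square}.
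\end{proof}

\subsection{Wasserstein distance and Hopf--Lax semigroup}
As usual, $W_2^2(\mu,\nu)$ is the minimum of $\int d^2\de\pi$ among plans $\pi$ with marginals $\mu$
and $\nu$. For a Lipschitz function $g$ put $Q_0g=g$ and
\[
  Q_sg(x):=\min_{y\in M}\Big\{g(y)+\frac{d^2(x,y)}{2s}\Big\}\qquad(s>0),
\]
so that $\min g\le Q_sg\le g$. The next statement holds in every compact Riemannian manifold and in
the square; see \cite[Theorem~5.10]{Villani} and \cite[Section~3]{AGS}.

\begin{theorem}[Duality and Hamilton--Jacobi equation]\label{thm:HL}
For all probability measures $\mu,\nu$,
\begin{equation}\label{eq:duality}
  \frac12W_2^2(\mu,\nu)=\sup_{g\text{ Lipschitz}}\Big\{\int Q_1g\de\mu-\int g\de\nu\Big\}.
\end{equation}
If $g$ is Lipschitz, so is $(s,x)\mapsto Q_sg(x)$ on $[0,1]\times M$, and almost everywhere
\begin{equation}\label{eq:HJ}
  \partial_sQ_sg=-\frac12\abs{\nabla Q_sg}^2 .
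\end{equation}
\end{theorem}

\subsection{Random measures}
Let $\mu^n:=\frac1n\sum_{i=1}^n\delta_{X_i}$. To handle the two problems together, we set
\[
  \nu^n:=\m,\quad\kappa:=1\quad\text{(semi-discrete)},\qquad
  \nu^n:=\frac1n\sum_{i=1}^n\delta_{Y_i},\quad\kappa:=2\quad\text{(bipartite)}.
\]
The densities of $P_t^*\mu^n$ and $P_t^*\nu^n$ are denoted by $u^{n,t}$ and $v^{n,t}$. Every upper
bound proved for $\mu^n$ and $u^{n,t}$ will hold for $\nu^n$ and $v^{n,t}$ as well, either by
equality in law or because $v^{n,t}\equiv1$.

\section{Flatness and Energy of the Regularized Density}\label{sec:prob}
We need two facts about the random densities. The first is a uniform version of Bernstein's
inequality. The supremum costs almost nothing, because $u^{n,t}$ is an average of $u^{n,t/2}$.

\begin{lemma}[Flatness]\label{lem:flat}
For $0<t\le1$ and $0<\eps\le1$,
\[
  \PP\big(\norm{u^{n,t}-1}_\infty>\eps\big)\le\frac{4A}t\exp\Big(-\frac{nt\eps^2}{8A}\Big).
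\]
\end{lemma}
\begin{proof}
Let $B:=2A/t$, $\lambda:=n\eps/(2B)$ and $w:=u^{n,t/2}-1$. For fixed $y$, $w(y)$ is the average of
the independent centered variables $Z_i:=p_{t/2}(X_i,y)-1$. By \eqref{eq:size} we have
$\abs{Z_i}\le B$ and $\E[Z_i^2]\le\int p_{t/2}(\cdot,y)^2\le B$. Since $e^z\le1+z+z^2$ for
$\abs z\le1$,
\[
  \E\big[e^{\pm\lambda w(y)}\big]\le\big(1+\lambda^2B/n^2\big)^n\le e^{\lambda^2B/n}.
\]
Now $u^{n,t}-1=P_{t/2}w$, so Jensen's inequality and \eqref{eq:size} give, at every point of $M$,
\[
  \cosh\big(\lambda(u^{n,t}-1)\big)\le P_{t/2}\cosh(\lambda w)\le B\int\cosh(\lambda w).
\]
The right-hand side does not depend on the point and has mean at most $Be^{\lambda^2B/n}$. By
Markov's inequality the probability in the statement is at most
$2Be^{\lambda^2B/n-\lambda\eps}=2Be^{-n\eps^2/(4B)}$.
\end{proof}

The second fact is the spectral computation behind the constant $\frac1{4\pi}$, as in
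\cite{CLPS,AST}.

\begin{lemma}[Energy]\label{lem:energy}
For $0<s\le t\le1$,
\[
  \E\big[\norm{u^{n,t}-v^{n,t}}_{-1}^2\big]=\frac{\kappa\log(1/t)}{4\pi n}+O\Big(\frac1n\Big),
  \qquad
  \E\big[\norm{u^{n,s}-u^{n,t}}_{-1}^2\big]\lesssim\frac{1+\log(t/s)}n .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:trace} and $\lambda_1>0$,
\[
  S(t):=\sum_{k\ge1}\frac{e^{-2\lambda_kt}}{\lambda_k}
  =\int_{2t}^\infty\sum_{k\ge1}e^{-\lambda_k\tau}\de\tau=\frac{\log(1/t)}{4\pi}+O(1).
\]
For $k\ge1$, the $k$-th coefficient of $u^{n,t}$ is $e^{-\lambda_kt}\int e_k\de\mu^n$. The variables
$\int e_k\de\mu^n$ and $\int e_k\de(\mu^n-\nu^n)$ are centered, with variances $1/n$ and $\kappa/n$.
By \eqref{eq:Hminus} the first expectation equals $\kappa S(t)/n$, and the second equals
\[
  \frac1n\sum_{k\ge1}\frac{(e^{-\lambda_ks}-e^{-\lambda_kt})^2}{\lambda_k}\le\frac{S(s)-S(t)}n,
\]
because $(a-b)^2\le a^2-b^2$ when $a\ge b\ge0$.
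\end{proof}

\section{Transport Cost Inequalities}\label{sec:transport}
This section is deterministic. Its goal is the following comparison.

\begin{theorem}\label{thm:comparison}
Let $u,v$ be smooth probability densities with $\abs{u-1}\le\eps$ and $\abs{v-1}\le\eps$, where
$\eps\le\frac12$. Then
\[
  \big|W_2(u\m,v\m)-\norm{u-v}_{-1}\big|\lesssim\eps\,\norm{u-v}_{-1}.
\]
\end{theorem}

We start from the upper bound, which has a useful variant when only one density is controlled.

\begin{proposition}[Peyre \cite{Peyre}]\label{prop:upper}
Let $u,v$ be smooth probability densities with $u\ge a$ for a constant $a>0$. Then
\[
  W_2(u\m,v\m)\le\frac k{\sqrt a}\,\norm{u-v}_{-1}
\]
with $k=2$. If also $v\ge a$, one can take $k=1$.
\end{proposition}
\begin{proof}
Let $-\Delta f=u-v$ and $\rho_s:=(1-s^k)v+s^ku$. In both cases $\rho_s\ge as^{2k-2}$. For Lipschitz
$g$, we differentiate $\int\rho_sQ_sg$ in $s$, use \eqref{eq:HJ} and integrate by parts:
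\[
  \int uQ_1g-\int vg
  =\int_0^1\!\!\int\Big(ks^{k-1}\nabla f\cdot\nabla Q_sg-\frac{\rho_s}2\abs{\nabla Q_sg}^2\Big)\de\m\de s
  \le\frac{k^2}{2a}\int\abs{\nabla f}^2,
\]
the last step being Young's inequality. We conclude by \eqref{eq:duality}.
\end{proof}

The lower bound rests on the next lemma: if $\Delta f$ is bounded above by a small constant, then on
average $Q_1f$ is almost as large as its first-order approximation $f-\frac12\abs{\nabla f}^2$. It
plays the role of the energy estimate for the viscous Hamilton--Jacobi equation in \cite{AST}.

\begin{lemma}\label{lem:key}
Let $f\ge0$ be smooth with $\Delta f\le\delta$ for a constant $\delta\ge0$, and let
$L:=\delta+2K\max f$. Then
\[
  \int(f-Q_1f)\le\frac{e^L}2\int\abs{\nabla f}^2 .
\]
\end{lemma}
\begin{proof}
Write $f_s:=Q_sf$, so that $0\le f_s\le f$. We first show that $\Delta f_s\le L$ weakly, that is,
\begin{equation}\label{eq:laplacian}
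  -\int\nabla f_s\cdot\nabla h\le L\int h\qquad\text{for every Lipschitz }h\ge0 .
\end{equation}
For $s=0$ this follows from the assumption. For $s>0$, fix $x$ and pick $y$ with
$f_s(x)=f(y)+d^2(x,y)/(2s)$. We integrate the inequality $f_s(x')\le f(y')+d^2(x',y')/(2s)$ against
an optimal plan between $P_\tau^*\delta_x$ and $P_\tau^*\delta_y$, where $0<\tau\le1$. Using
\eqref{eq:contraction}, then $P_\tau f\le f+\delta\tau$ and $f\ge0$, we get
\[
  P_\tau f_s(x)\le P_\tau f(y)+e^{2K\tau}\,\frac{d^2(x,y)}{2s}\le\delta\tau+e^{2K\tau}f_s(x).
\]
This yields \eqref{eq:laplacian}, because expanding the $H^1$ functions $f_s$ and $h$ in
eigenfunctions shows that $\tau^{-1}\int(P_\tau f_s-f_s)h\to-\int\nabla f_s\cdot\nabla h$ as
$\tau\downarrow0$.

Now let $I(s):=\int(f-f_s)$. We apply \eqref{eq:laplacian} at times $s$ and $0$, in both cases with
the test function $h=f-f_s\ge0$:
\[
  \int\abs{\nabla f_s}^2-\int\abs{\nabla f}^2=-\int\nabla(f_s+f)\cdot\nabla(f-f_s)\le2L\,I(s).
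\]
By \eqref{eq:HJ}, the Lipschitz function $I$ therefore satisfies, for almost every $s$,
\[
  I'(s)=\frac12\int\abs{\nabla f_s}^2\le\frac12\int\abs{\nabla f}^2+L\,I(s).
\]
Since $I(0)=0$, Gronwall's lemma gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $N:=\norm{u-v}_{-1}$. Proposition~\ref{prop:upper} with $k=1$ gives
$W_2(u\m,v\m)\le(1-\eps)^{-1/2}N\le(1+\eps)N$.

For the opposite bound, solve $-\Delta f=u-v$ with $\min f=0$, and note that
$\abs{\Delta f}\le2\eps$. By \eqref{eq:size} and the spectral gap, $\bar f:=f-\int f$ satisfies
\[
  \norm{\bar f}_\infty\le\norm{\bar f-P_1\bar f}_\infty+\norm{P_1\bar f}_\infty
  \le2\eps+A\norm{\bar f}_2\le2\eps+2A\eps/\lambda_1 .
\]
Thus $\max f\lesssim\eps$, and Lemma~\ref{lem:key} applies with $\delta=2\eps$ and $L\lesssim\eps$.
Choosing $g=f$ in \eqref{eq:duality}, and recalling that $f-Q_1f\ge0$ and $u\le1+\eps$, we find
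\[
  \frac12W_2^2(u\m,v\m)\ge\int f(u-v)-\int(f-Q_1f)u\ge N^2-(1+\eps)\frac{e^L}2N^2 .
\]
Hence $W_2^2(u\m,v\m)\ge(1-C\eps)N^2$ with $C=C(M)$, and so $W_2(u\m,v\m)\ge(1-C\eps)N$.
\end{proof}

\begin{remark}
When the Ricci curvature is nonnegative, the lower bound is also a consequence of $L^\infty$ bounds
along displacement interpolations, as in \cite{Loeper,Peyre}. The argument above needs no information
on optimal maps, and negative curvature only adds the term $2K\max f=O(\eps)$ to $L$.
\end{remark}

\section{Semi-discrete and Bipartite Matching}\label{sec:matching}
We prove more than was stated in the introduction: the random cost itself is close to an $H^{-1}$
norm. For $\kappa=1$ this contains the strengthened form of the semi-discrete theorem given in
\cite[Section~6]{AG}.

\begin{theorem}\label{thm:strong}
For $n\ge100$, set $t:=\log^3(n)/n$, $W:=W_2(\mu^n,\nu^n)$ and $N:=\norm{u^{n,t}-v^{n,t}}_{-1}$. Then
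\[
  \E\big[(W-N)^2\big]\lesssim\frac{\log\log(n)}n,\qquad
  \E\big[\abs{W^2-N^2}\big]\lesssim\frac{\sqrt{\log(n)\log\log(n)}}n .
\]
\end{theorem}
\begin{proof}
Let $\eps:=1/\sqrt{\log(n)}$. Since $n\ge100$, we have $\eps\le\frac12$ and $\frac1n\le t\le1$. By
Lemma~\ref{lem:energy},
\begin{equation}\label{eq:meanN}
  \E[N^2]=\frac{\kappa\log(n)}{4\pi n}+O\Big(\frac{\log\log(n)}n\Big).
\end{equation}
Let $G$ be the event that $\abs{u^{n,t}-1}\le\eps$ and $\abs{v^{n,t}-1}\le\eps$ on all of $M$. As
$nt\eps^2=\log^2(n)$, Lemma~\ref{lem:flat} gives $\PP(G^c)\lesssim n^{-3}$.

In the event $G$ we have $u^{n,t}\ge\frac12$. Following \cite{AG}, we pass through the intermediate
time $1/n$. Then \eqref{eq:size} and Proposition~\ref{prop:upper} with $k=2$ give
\[
  W_2(\mu^n,u^{n,t}\m)\le W_2(\mu^n,u^{n,1/n}\m)+W_2(u^{n,1/n}\m,u^{n,t}\m)
  \lesssim\frac1{\sqrt n}+\norm{u^{n,1/n}-u^{n,t}}_{-1},
\]
and likewise for $\nu^n$. By the triangle inequality and Theorem~\ref{thm:comparison}, in $G$ it
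holds
\[
  \abs{W-N}\lesssim\eps N+\frac1{\sqrt n}+\norm{u^{n,1/n}-u^{n,t}}_{-1}+\norm{v^{n,1/n}-v^{n,t}}_{-1}.
\]
Outside $G$ we just use $W\le\operatorname{diam}(M)$ and
$N\lesssim\norm{u^{n,t}-v^{n,t}}_2\le A/t\le An$. Squaring and taking expectations,
Lemma~\ref{lem:energy} and \eqref{eq:meanN} yield
\[
  \E\big[(W-N)^2\big]\lesssim\eps^2\,\E[N^2]+\frac{1+\log(nt)}n+n^2\,\PP(G^c)
  \lesssim\frac{\log\log(n)}n .
\]
The second estimate follows from the first, from \eqref{eq:meanN}, and from the Cauchy--Schwarz
inequality applied to $\abs{W^2-N^2}\le(W-N)^2+2N\abs{W-N}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bip} and~\ref{thm:semi}]
For $n\ge100$, combine \eqref{eq:meanN} with the second estimate of Theorem~\ref{thm:strong}, taking
$\kappa=2$ and $\kappa=1$ respectively. The values $3\le n<100$ are covered by enlarging $C$.
\end{proof}

\begin{remark}[Weighted surfaces]
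In \cite{AG}, the derivative estimates for the heat kernel are singled out as the obstacle to
allowing a weight. That obstacle is absent here. Let $\m=e^{-V}\mathrm{vol}$ be a probability measure
on a closed connected surface, with $V$ smooth, and replace $\Delta$ by $\Delta-\nabla V\cdot\nabla$.
Multiplication by $e^{-V/2}$ conjugates this operator to the Laplace--Beltrami operator plus a
bounded potential. Hence \eqref{eq:size} persists, and \eqref{eq:trace} holds with leading term
$\mathrm{vol}(M)/(4\pi t)$. Moreover \eqref{eq:contraction} holds when
$\mathrm{Ric}+\nabla^2V\ge-K$, see \cite{BGL}. The same proof then gives Theorems~\ref{thm:bip}
and~\ref{thm:semi} with the leading terms multiplied by $\mathrm{vol}(M)$ and with $C=C(M,V)$, in
agreement with \cite{AGT,Xu}.
\end{remark}

\appendix
\section{The Heat Flow on the Square}\label{app:square}
We check Theorem~\ref{thm:heat} for $M=[0,1]^2$. The normalized eigenfunctions are multiples of
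$\cos(\pi jx_1)\cos(\pi lx_2)$ with $j,l\ge0$. They are bounded by $2$, and their eigenvalues are
$\pi^2(j^2+l^2)$. Comparison with an integral gives
$\sum_{j\ge0}e^{-\pi^2j^2t}=(4\pi t)^{-1/2}+O(1)$. Squaring, we obtain \eqref{eq:trace}, and
therefore also $p_t\le4\sum_ke^{-\lambda_kt}\lesssim1/t$.

The folding map $F(x):=(\operatorname{dist}(x_1,2\mathbb Z),\operatorname{dist}(x_2,2\mathbb Z))$
from $\R^2$ to $M$ is $1$-Lipschitz and fixes $M$. If $Z$ is a standard Gaussian vector in $\R^2$,
then $F(x+\sqrt{2t}\,Z)$ has law $P_t^*\delta_x$, as one sees by testing against the eigenfunctions.
This point is at distance at most $\sqrt{2t}\,\abs Z$ from $x$, whence $W_2^2(\mu,P_t^*\mu)\le4t$.
Using the same $Z$ for two starting points gives \eqref{eq:contraction} with $K=0$.

\end{document}
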